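\documentclass[12pt,onecolumn,journal,letterpaper]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ent}{\mathsf{h}}

\begin{document}

\title{On the Degrees of Freedom of Finite-State Compound Broadcast Channels: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a broadcast channel in which an $M$-antenna transmitter serves $K$ single-antenna receivers, and knows only that the channel of receiver $r$ belongs to a given list of $J_r$ states. By a theorem of Maddah-Ali, obtained independently for real channels by Gou, Jafar, and Wang, $\frac{MK}{M+K-1}$ degrees of freedom (DoF) are almost surely achievable for all finite $J_r$, and this value is optimal when every $J_r\geq M$. The known achievability proofs depend on Diophantine approximation on manifolds.

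We give a short proof that needs only counting, a union bound, and textbook information theory. The aligned alphabets are kept fixed as the power $P$ grows, and each antenna sends a randomly weighted sum of $O(\log P)$ symbols from them. One argument covers both real and complex channels. It also replaces the unspecified set of good channels by an explicit algebraic condition, and gives the whole DoF region when every $J_r\geq M$.
\end{abstract}

\begin{IEEEkeywords}
Compound Broadcast Channel, Degrees of Freedom, Interference Alignment, Random Linear Modulation.
\end{IEEEkeywords}

\section{Introduction}
Let $\F$ be $\mathbb{R}$ or $\mathbb{C}$. A transmitter with $M$ antennas has an independent message $W_r$ for each of $K$ single-antenna receivers. When receiver $r$ is in state $s$, its output at time $m$ is
\begin{equation}\label{eq:model}
y_r^{\{s\}}[m]=\sum_{t=1}^{M}h_{rt}^{\{s\}}x_t[m]+z_r^{\{s\}}[m],\qquad r=1,\ldots,K,\quad s=1,\ldots,J_r.
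\end{equation}
The input $\mathbf{x}[m]\in\F^M$ satisfies $\mathbb{E}\|\mathbf{x}[m]\|^2\leq P$. The noise samples are independent, with law $\mathcal{N}(0,1)$ or $\mathcal{CN}(0,1)$ according to the field. All the vectors $\mathbf{h}_r^{\{s\}}=(h_{r1}^{\{s\}},\ldots,h_{rM}^{\{s\}})\in\F^M$ are available when the code is designed. The actual state is constant in time and is revealed only to the receiver, so $W_r$ has to be decodable in each of the $J_r$ states. ``Almost surely'' means for Lebesgue-almost every choice of the coefficients.

The degrees of freedom (DoF) describe the growth of the achievable rates at high power. Put $b=1$ for $\F=\mathbb{R}$ and $b=2$ for $\F=\mathbb{C}$, and write
\begin{equation}
\rho=P^{b/2}.
\end{equation}
Logarithms are to base two. The optimal DoF is $\lim_{P\to\infty}C_{sum}/\log\rho$, where $C_{sum}$ denotes the sum-capacity. A tuple $(d_1,\ldots,d_K)$ is called achievable if, for every $\gamma\in(0,1)$, the rates $R_r=\gamma d_r\log\rho$ are achievable for all large $P$.

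For $K=2$, Weingarten, Shamai, and Kramer~\cite{WSK} proved the outer bound $\frac{2M}{M+1}$ when $J_1=J_2\geq M$, and attained it when $J_1=J_2=M$. They conjectured that the DoF decays to one as more states are added. In~\cite{MaddahAli}, Maddah-Ali refuted this by achieving $\frac{MK}{M+K-1}$ with any finite number of states, over both fields. Gou, Jafar, and Wang~\cite{GJW} independently settled the real case and some complex cases.

Both papers use interference alignment, which originates in~\cite{MMK,JafarShamai}. More specifically, they use the monomial construction of Cadambe and Jafar~\cite{CJ,CJX}, as adapted to constant channels by Motahari et al.~\cite{Motahari}; see also~\cite{EO}. The transmitted symbols are integer polynomials in the channel coefficients, and the range of the integers grows as a power of $P$. It is easy to check that the interference is aligned. The hard step is to show that the received points are far enough apart to survive the noise. For this, \cite{MaddahAli,GJW} rely on the Khintchine--Groshev theorem for nondegenerate manifolds~\cite{BKM,Beresnevich}, and \cite{MaddahAli} invokes a further Diophantine theorem for complex channels.

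A second approach has been developed for the interference channel. Wu, Shamai, and Verd\'u~\cite{WSV} use self-similar inputs $\sum_l\alpha^lu_l$, whose digits $u_l$ come from a fixed finite alphabet. Stotz and B\"olcskei~\cite{SB} and G\"ul et al.~\cite{GSJBS} analyze these inputs without Diophantine approximation, and obtain explicit conditions for $K/2$ DoF. These works are the closest to ours. In them, the hard step is supplied by Hochman's theorem on self-similar measures with overlaps~\cite{Hochman}.

In this paper, we show that neither tool is needed. We keep the alphabets fixed, as in~\cite{WSV,SB,GSJBS}, but replace the powers $\alpha^l$ by $O(\log P)$ independent random weights. The difference of two received points is then a linear form in the weights, and its coefficients lie in a finite set that does not depend on $P$. A union bound gives the required minimum distance. We are not aware of an earlier proof of the result of~\cite{MaddahAli,GJW} along these lines.

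\section{Main Contributions}
Let $\cG_r$ be the set of all coefficients $h_{kt}^{\{s\}}$ with $k\neq r$, and let $\Z[\cG_r]\subset\F$ be the ring of integer polynomial expressions in these numbers. Our only requirement on the channel is that, for every $r$ and $s$,
\begin{equation}\label{eq:cond}
\sum_{t=1}^{M}h_{rt}^{\{s\}}a_t=0,\quad a_1,\ldots,a_M\in\Z[\cG_r]
\qquad\Longrightarrow\qquad a_1=\cdots=a_M=0.
\end{equation}
This is an analogue of the injectivity condition in~\cite{GSJBS}, and it holds almost surely. Indeed, if it fails, then the channel coefficients form a zero of a nonzero integer polynomial. There are countably many such polynomials, and each vanishes on a set of measure zero.

Define
\begin{equation}\label{eq:region}
\cD=\Big\{(d_1,\ldots,d_K)\in[0,\infty)^K:\ Md_r+\sum_{k\neq r}d_k\leq M,\ \ r=1,\ldots,K\Big\}.
\end{equation}
The point with all $d_r=\frac{M}{M+K-1}$ belongs to $\cD$.

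\begin{thm}\label{thm:ach}
Let $J_1,\ldots,J_K$ be arbitrary positive integers. If the real or complex channel~\eqref{eq:model} satisfies~\eqref{eq:cond}, then every point of $\cD$ is achievable. In particular, a total DoF of $\frac{MK}{M+K-1}$ is almost surely achievable.
\end{thm}

The last assertion is Theorem~1 of~\cite{MaddahAli}. As in that paper, the antennas in our scheme encode independent messages and never cooperate. The same DoF is therefore achieved in the compound X channel.

\begin{thm}\label{thm:conv}
Suppose that the states of each receiver span $\F^M$. Then every achievable tuple lies in $\cD$, and $C_{sum}\leq\frac{MK}{M+K-1}\log\rho+O(1)$. Consequently, if $J_r\geq M$ for all $r$, then almost surely the DoF region is $\cD$ and the optimal DoF is $\frac{MK}{M+K-1}$.
\end{thm}

This contains Theorem~2 of~\cite{MaddahAli}. The outer bound is due to~\cite{WSK,MaddahAli,GJW}, and we include a direct derivation to keep the paper self-contained. We do not consider the separate result of~\cite{MaddahAli} in which the transmitter knows the states of all receivers but one.

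The hypotheses can be checked on specific channels. For example, let $M=K=2$, $\mathbf{h}_1^{\{s\}}=(1,s\sqrt2)$, and $\mathbf{h}_2^{\{s\}}=(1,s\sqrt3)$. Then $\Z[\cG_1]=\Z[\sqrt3]$ and $\Z[\cG_2]=\Z[\sqrt2]$, so~\eqref{eq:cond} holds. The optimal DoF is $\frac43$ for all $J_1,J_2\geq2$.

\textbf{Remark:} Complex channels need no separate treatment. In the achievable scheme, the field enters only through the fact that a ball of radius $\eta$ in $\F$ has volume proportional to $\eta^b$.

\section{Alignment with Random Weights: Achievable Scheme for Theorem~\ref{thm:ach}}
We begin with an outline for $M=K=2$. Both antennas draw the symbols for receiver one from a common alphabet, which is nearly closed under the linear combinations formed at receiver two. At receiver two, a pair of such symbols therefore takes about as much room as one symbol. At receiver one, the pair remains distinguishable by~\eqref{eq:cond}. The symbols for receiver two are chosen symmetrically. Without noise, each receiver thus observes about three symbols' worth of data, of which it wants two. Noise limits a receiver to about $\log\rho$ bits. We fill these bits by superposing many copies of the noiseless scheme with random weights, which gives $\frac23$ DoF per receiver.

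We now give the proof for all $M$ and $K$. Fix a channel satisfying~\eqref{eq:cond}, a point $(d_1,\ldots,d_K)\in\cD$, and $\epsilon\in(0,1)$. Sums and differences of sets are taken elementwise, and $P$ is assumed to be large.

\subsection{Choosing the Alphabets}
The following lemma and its growth argument are adapted from~\cite[Lemma~1]{GSJBS}.

\begin{lem}\label{lem:alphabet}
For every finite set $\cG\subset\F$, there are finite sets $\cA,\cA'\subset\Z[\cG]$ with $|\cA|\geq2$ and $|\cA'|\leq|\cA|^{1+\epsilon}$, such that
\begin{equation}\label{eq:closed}
\cA-\cA\subset\cA'\qquad\text{and}\qquad
\sum_{t=1}^{M}g_t(\cA-\cA)\subset\cA'\quad\text{for all } g_1,\ldots,g_M\in\cG.
\end{equation}
\end{lem}

\begin{IEEEproof}
Consider the integer polynomials in $|\cG|$ variables with degree at most $n$ and coefficients of modulus at most $(2M)^n$. Let $\cS_n$ be the set of their values when the variables are set to the elements of $\cG$. Taking a difference at most doubles the coefficient bound, multiplying by $g_t$ raises the degree by one, and adding $M$ terms multiplies the coefficient bound by $M$. Hence $(\cA,\cA')=(\cS_n,\cS_{n+1})$ satisfies~\eqref{eq:closed} for every $n\geq0$. Since $0,\pm1\in\cS_n$, counting polynomials gives
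\[
\log3\leq\log|\cS_n|\leq(n+1)^{|\cG|}\log\big(3(2M)^n\big).
\]
The right side is a polynomial in $n$, so $\log|\cS_n|$ cannot grow by a factor greater than $1+\epsilon$ at every step. Choose $n$ with $\log|\cS_{n+1}|\leq(1+\epsilon)\log|\cS_n|$.
\end{IEEEproof}

For $k=1,\ldots,K$, let $\cA_k$ and $\cA_k'$ be the sets obtained from $\cG=\cG_k$. \emph{These sets do not depend on $P$.}

\subsection{Encoding}
In one channel use, each antenna sends $L_k$ symbols to receiver $k$, where
\begin{equation}\label{eq:L}
L_k=\left\lfloor\frac{(1-\epsilon)\,d_k\log\rho}{M\log|\cA_k|}\right\rfloor,
\qquad\text{so that}\qquad
|\cA_k'|^{L_k}\leq\rho^{(1-\epsilon^2)d_k/M}.
\end{equation}
Put $L=\sum_kL_k$. We omit the time index, and write $\mathbf{u}_{kt}=(u_{kt}^{(1)},\ldots,u_{kt}^{(L_k)})\in\cA_k^{L_k}$ for the symbols from antenna $t$ to receiver $k$. The input of antenna $t$ is
\begin{equation}\label{eq:input}
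x_t=\lambda\sum_{k=1}^{K}\sum_{l=1}^{L_k}\beta_{kl}\,u_{kt}^{(l)},
\qquad\lambda=\frac{\sqrt P}{(\log P)^2}.
\end{equation}
The weight vector $\boldsymbol{\beta}=(\beta_{kl})\in\F^L$ is the same for all antennas. It is part of the code and will be chosen below, with $|\beta_{kl}|\leq1$. Since the alphabets are fixed and $L=O(\log P)$, we have $|x_t|=O(\sqrt P/\log P)$ uniformly over the symbols. Thus the power constraint holds for large $P$.

\subsection{Received Signals and Interference Alignment}
Write $\boldsymbol{\beta}\cdot\mathbf{c}=\sum_{k,l}\beta_{kl}c_{kl}$. By~\eqref{eq:model} and~\eqref{eq:input}, receiver $r$ in state $s$ observes
\begin{equation}\label{eq:received}
y_r^{\{s\}}=\lambda\,\boldsymbol{\beta}\cdot\mathbf{c}+z_r^{\{s\}},
\qquad\text{where}\qquad
c_{kl}=\sum_{t=1}^{M}h_{rt}^{\{s\}}u_{kt}^{(l)}.
\end{equation}
Let $\cC_r^{\{s\}}\subset\F^L$ be the set of vectors $\mathbf{c}$ that can occur in~\eqref{eq:received}. It does not depend on $\boldsymbol{\beta}$. In a difference of two such vectors, the coordinate $(k,l)$ belongs to the finite set
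\[
\cE_{rk}^{\{s\}}=\sum_{t=1}^{M}h_{rt}^{\{s\}}(\cA_k-\cA_k).
\]
The rest of the proof uses only the following facts.
\begin{itemize}
\item[(i)] \emph{The vector $\mathbf{c}$ determines the desired symbols $\mathbf{u}_{r1},\ldots,\mathbf{u}_{rM}$.} Since $\cA_r\subset\Z[\cG_r]$, condition~\eqref{eq:cond} shows that $c_{rl}$ determines $u_{r1}^{(l)},\ldots,u_{rM}^{(l)}$.

\item[(ii)] \emph{There are few differences.} For $k\neq r$, the coefficients $h_{rt}^{\{s\}}$ belong to $\cG_k$, so~\eqref{eq:closed} gives $\cE_{rk}^{\{s\}}\subset\cA_k'$. This is the alignment of interference. For $k=r$, we have $|\cE_{rr}^{\{s\}}|\leq|\cA_r-\cA_r|^M\leq|\cA_r'|^M$. By~\eqref{eq:L} and~\eqref{eq:region},
\begin{equation}\label{eq:count}
\big|\cC_r^{\{s\}}-\cC_r^{\{s\}}\big|
\leq|\cA_r'|^{ML_r}\prod_{k\neq r}|\cA_k'|^{L_k}
\leq\rho^{(1-\epsilon^2)(Md_r+\sum_{k\neq r}d_k)/M}
\leq\rho^{1-\epsilon^2}.
\end{equation}

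\item[(iii)] \emph{Every nonzero difference has a coordinate of modulus at least $\delta$, where $\delta>0$ does not depend on $P$.} The union of all the sets $\cE_{rk}^{\{s\}}$ is finite and independent of $P$. Take $\delta$ to be the smallest modulus of its nonzero elements.
\end{itemize}

\subsection{Choosing the Weights}
The next lemma is a standard first-moment estimate, of the kind used for random linear codes~\cite{Varshamov} and for random projections~\cite{Kaufman}. Independent random factors have also been used to handle overlaps in iterated function systems~\cite{PSS}.

\begin{lem}\label{lem:weights}
Let $N\geq1$, and let $\cV\subset\F^L$ consist of at most $N$ vectors, each having a coordinate of modulus at least $\delta$. Then there is $\boldsymbol{\beta}\in\F^L$, with all coordinates of modulus at most one, such that
\[
|\boldsymbol{\beta}\cdot\mathbf{v}|\geq\delta\,(2N)^{-1/b}\qquad\text{for all }\mathbf{v}\in\cV.
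\]
\end{lem}

\begin{IEEEproof}
Draw the coordinates of $\boldsymbol{\beta}$ independently and uniformly from the unit ball of $\F$, and put $\eta=(2N)^{-1/b}$. Given $\mathbf{v}\in\cV$, pick $i$ with $|v_i|\geq\delta$ and condition on all coordinates other than $\beta_i$. The event $|\boldsymbol{\beta}\cdot\mathbf{v}|<\delta\eta$ confines $\beta_i$ to a ball of radius at most $\eta$, so its probability is at most $\eta^b=\frac1{2N}$. With probability at least $\frac12$, none of these events occurs.
\end{IEEEproof}

Let $\cV$ be the set of nonzero vectors in $\bigcup_{r,s}(\cC_r^{\{s\}}-\cC_r^{\{s\}})$. By (ii) and (iii), Lemma~\ref{lem:weights} applies with $N=J\rho^{1-\epsilon^2}$, where $J=\sum_rJ_r$. We use the resulting $\boldsymbol{\beta}$ in~\eqref{eq:input}.

\subsection{The Constellation at Each Receiver}
For every $r$ and $s$, distinct vectors $\mathbf{c},\mathbf{c}'\in\cC_r^{\{s\}}$ now satisfy
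\begin{equation}\label{eq:dmin}
|\lambda\,\boldsymbol{\beta}\cdot\mathbf{c}-\lambda\,\boldsymbol{\beta}\cdot\mathbf{c}'|
\geq\lambda\delta\big(2J\rho^{1-\epsilon^2}\big)^{-1/b}
=\frac{\delta}{(2J)^{1/b}}\cdot\frac{P^{\epsilon^2/2}}{(\log P)^2}=:\Delta,
\end{equation}
and $\Delta\to\infty$ as $P\to\infty$. The receiver selects the $\mathbf{c}\in\cC_r^{\{s\}}$ for which $\lambda\boldsymbol{\beta}\cdot\mathbf{c}$ is nearest to its output. By (i), this gives estimates $\hat{\mathbf{u}}_{rt}^{\{s\}}$ of its desired symbols. Whatever symbols are sent, the probability of a detection error is at most
\[
p:=\Pr\big(|z_r^{\{s\}}|\geq\Delta/2\big)\leq4/\Delta^2\longrightarrow0.
\]

\subsection{Performance Analysis}
Let the vectors $\mathbf{u}_{kt}$ be independent and uniform on their alphabets. For each $r$ with $d_r>0$, and for all $t$ and $s$, Fano's inequality and~\eqref{eq:L} give
\begin{equation}\label{eq:rate}
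I\big(\mathbf{u}_{rt};\hat{\mathbf{u}}_{rt}^{\{s\}}\big)\geq(1-p)L_r\log|\cA_r|-1
=\big(1-\epsilon-o(1)\big)\frac{d_r}{M}\log\rho .
\end{equation}

It remains to code over time, with $P$ and $\boldsymbol{\beta}$ fixed. Split $W_r$ into independent parts $W_{r1},\ldots,W_{rM}$. Give $W_{rt}$ its own random codebook, with letters drawn independently and uniformly from $\cA_r^{L_r}$, and with any rate below $\min_sI(\mathbf{u}_{rt};\hat{\mathbf{u}}_{rt}^{\{s\}})$. Averaged over the codebooks, the pairs $(\mathbf{u}_{rt}[m],\hat{\mathbf{u}}_{rt}^{\{s\}}[m])$ are i.i.d., and the codewords that were not sent are independent of the detected sequence. The usual joint-typicality decoder~\cite[Ch.~7]{CT} therefore has vanishing error probability as the block length grows. There are finitely many triples $(r,t,s)$, so one choice of codebooks works for all of them.

Summing~\eqref{eq:rate} over $t$, we find that receiver $r$ attains the rate $(1-\epsilon-o(1))\,d_r\log\rho$ in all of its states. Since $\epsilon$ is arbitrary, Theorem~\ref{thm:ach} is proved.

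\textbf{Remark:} The number $\delta$ is a smallest nonzero value of certain integer polynomials at the channel coefficients. In~\cite{Motahari,MaddahAli,GJW}, the number of sub-streams is fixed and the alphabets grow with $P$. The corresponding gap then shrinks, and Diophantine approximation is needed to control its decay. Here the alphabets are fixed and the number of sub-streams grows. The gap is only a constant factor in~\eqref{eq:dmin}, and we never have to estimate it. For the same reason, the proof gives no uniform bound on how large $P$ must be.

\section{Outer Bound: Converse for Theorem~\ref{thm:conv}}
Fix $r$, and number its states so that $\mathbf{h}_r^{\{1\}},\ldots,\mathbf{h}_r^{\{M\}}$ are the rows of an invertible matrix $\mathbf{H}$. Let $\mathbf{H}'$ have the rows $\mathbf{h}_k^{\{1\}}$, $k\neq r$. Consider codes of length $T\to\infty$, with rates $R_1,\ldots,R_K$ and vanishing error probability. Denote the $M\times T$ input by $\mathbf{X}$, and the outputs in the selected states by
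\[
\mathbf{Y}=\mathbf{H}\mathbf{X}+\mathbf{Z},\qquad\mathbf{Y}'=\mathbf{H}'\mathbf{X}+\mathbf{Z}'.
\]
We write $\mathbf{Y}_s$ and $\mathbf{Z}_s$ for the rows of $\mathbf{Y}$ and $\mathbf{Z}$, and $\ent$ for differential entropy.

The message $W_r$ can be decoded from each row of $\mathbf{Y}$. By Fano's inequality and subadditivity of entropy,
\begin{equation}\label{eq:conv1}
TMR_r-o(T)\leq\sum_{s=1}^{M}I(W_r;\mathbf{Y}_s)\leq\sum_{s=1}^{M}\ent(\mathbf{Y}_s)-\ent(\mathbf{Y}|W_r).
\end{equation}
The other messages are independent of $W_r$ and can be decoded from $\mathbf{Y}'$. By Fano's inequality and data processing,
\begin{equation}\label{eq:conv2}
T\sum_{k\neq r}R_k-o(T)\leq I(\mathbf{X};\mathbf{Y},\mathbf{Y}'|W_r)
\leq\ent(\mathbf{Y}|W_r)+\ent(\mathbf{Y}'|\mathbf{Y})-\ent(\mathbf{Z})-\ent(\mathbf{Z}').
\end{equation}
Put $\boldsymbol{\Phi}=\mathbf{H}'\mathbf{H}^{-1}$. Then $\mathbf{Y}'-\boldsymbol{\Phi}\mathbf{Y}=\mathbf{Z}'-\boldsymbol{\Phi}\mathbf{Z}$, and hence
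\[
\ent(\mathbf{Y}'|\mathbf{Y})-\ent(\mathbf{Z}')\leq\ent(\mathbf{Z}'-\boldsymbol{\Phi}\mathbf{Z})-\ent(\mathbf{Z}')
=\frac{Tb}{2}\log\det(\mathbf{I}+\boldsymbol{\Phi}\boldsymbol{\Phi}^{\dagger}).
\]
The power constraint gives $\ent(\mathbf{Y}_s)-\ent(\mathbf{Z}_s)\leq\frac{Tb}{2}\log(1+\|\mathbf{h}_r^{\{s\}}\|^2P)$. Add~\eqref{eq:conv1} and~\eqref{eq:conv2}, divide by $T$, and let $T\to\infty$. The result is
\begin{align}
MR_r+\sum_{k\neq r}R_k
&\leq\frac b2\sum_{s=1}^{M}\log\big(1+\|\mathbf{h}_r^{\{s\}}\|^2P\big)+\frac b2\log\det(\mathbf{I}+\boldsymbol{\Phi}\boldsymbol{\Phi}^{\dagger})\nonumber\\
&=M\log\rho+O(1).\label{eq:outer}
\end{align}
This holds for every $r$, so all achievable tuples lie in $\cD$. Summing~\eqref{eq:outer} over $r$ yields
\[
(M+K-1)\,C_{sum}\leq MK\log\rho+O(1).
\]
Finally, if every $J_r\geq M$, then almost surely the states of each receiver span $\F^M$ and~\eqref{eq:cond} holds. These bounds are then met by Theorem~\ref{thm:ach}, which completes the proof of Theorem~\ref{thm:conv}.

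\end{document}
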